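\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\TS}{\textsc{TS-DSR}}
\newcommand{\TJ}{\textsc{TJ-DSR}}
\newcommand{\Reg}{\textsc{Register-Rec}}
\newcommand{\PTR}{\textsc{Path-Tape-Rec}}
\newcommand{\FPT}{\textsf{FPT}}
\newcommand{\XL}{\textsf{XL}}
\newcommand{\C}{\mathcal C}
\newcommand{\idle}{\mathsf{idle}}

\title{Brooms and a dichotomy for dominating set reconfiguration\\ under token sliding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Place $k$ tokens on a graph so that every vertex carries a token or is adjacent to one. The token sliding version of \textsc{Dominating Set Reconfiguration} (\TS) asks whether one such placement can be turned into another by moving tokens along edges without ever losing domination. Parameterized by $k$, the problem is \FPT{} on planar graphs and \XL-complete on graphs of bounded pathwidth. The boundary between these two behaviors was not understood.

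We locate this boundary for all subgraph-closed graph classes, up to an absolute constant number of apex vertices. Besides bicliques there is a single obstruction, a disjoint union of graphs that we call \emph{brooms}. If a class excludes both obstructions, then \TS{} is \FPT{} on it, and stays \FPT{} after any fixed number of apex vertices is added. Otherwise, $18$ apex vertices make the problem \XL-complete. In particular, \TS{} is \FPT{} on graphs that embed in a fixed surface after the deletion of boundedly many vertices.

We also show that \textsc{Tape Reconfiguration} is \XL-complete when all tapes are paths, which answers a question of Bousquet, Deschamps, Mary, Mouawad and Pierron.
\end{abstract}

\section{Introduction}

In \emph{combinatorial reconfiguration}, we are given two solutions of the same instance of a problem. We ask whether small changes can lead from one to the other while every intermediate object remains a solution. This is a reachability question in the \emph{configuration graph}, whose nodes are the solutions and whose edges are the allowed changes. We refer to the surveys~\cite{survey,Nishimura} for background.

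This paper is about dominating sets. A \emph{configuration} is a placement of $k$ tokens on the vertices of a graph $G$. It is \emph{dominating} if every vertex is occupied or has an occupied neighbor. As in~\cite{BDO,tape}, several tokens may share a vertex. An instance of \TS{} consists of $G$ and two dominating sets $D,D'$ of size $k$. The question is whether tokens can be moved from $D$ to $D'$, one at a time and along edges, through dominating configurations only. If a token may move to an arbitrary vertex, we get the token jumping problem \TJ. The parameter is always $k$, and $n$ denotes the number of vertices.

\paragraph{Sliding versus jumping on sparse graphs.}
Both problems are \XL-complete on general graphs~\cite{BGS}. Here \XL{} is the class of problems solvable in deterministic space $f(k)\log n$. It contains the \textsf{W}-hierarchy. Under jumping, sparsity removes the difficulty: \TJ{} is \FPT{} on every class that excludes a biclique as a subgraph~\cite{LMPRS}.

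Bousquet, Deschamps, Mary, Mouawad and Pierron~\cite{tape} discovered that sliding is different. They proved that \TS{} is \XL-complete on graphs of treewidth $12$ and pathwidth $18$, and \XL-hard when parameterized by $k$ plus the feedback vertex set number. They also proved that it is \FPT{} on $K_{3,d}$-subgraph-free graphs and on $K_{4,d}$-minor-free graphs. They asked where tractability ends among $H$-minor-free graphs. Earlier, Bodlaender, Groenland and Swennenhuis~\cite{BGS} had asked on which graph classes sliding and jumping differ in parameterized complexity.

\paragraph{A dichotomy.}
We answer both questions for all \emph{monotone} (subgraph-closed) classes, up to a constant number of apex vertices. For a class $\C$, let $\C+s$ be the class of graphs that belong to $\C$ after the deletion of at most $s$ vertices.

For $t\ge2$, the \emph{broom} $B_t$ consists of three vertices $a,b,c$ and $t$ disjoint paths on $t$ vertices, called \emph{bristles}. The first vertex of each bristle is adjacent to $a$, $b$ and $c$. The second vertex is adjacent to $a$ and $b$. There are no other edges. We write $tB_t$ for the disjoint union of $t$ copies of $B_t$.

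\begin{theorem}\label{thm:main}
Let $\C$ be a monotone class of graphs.
\begin{enumerate}
\item If for some $t$ neither $K_{t,t}$ nor $tB_t$ belongs to $\C$, then \TS{} is \FPT{} on $\C+s$ for every $s$.
\item Otherwise, \TS{} is \XL-complete on $\C+18$.
\end{enumerate}
\end{theorem}

So for biclique-free monotone classes, and up to $18$ apex vertices, sliding is harder than jumping exactly when the class contains every $tB_t$ (assuming $\XL\not\subseteq\FPT$). The criterion is explicit for every excluded graph.

\begin{corollary}\label{cor:H}
Let $\C$ be the class of $H$-minor-free graphs. If $H$ is a minor of some $tB_t$, then \TS{} is \FPT{} on $\C+s$ for every $s$. If not, it is \XL-complete on $\C+18$. The same holds for topological minors. For $H$-subgraph-free graphs, the tractable case is that $H$ is bipartite and is a subgraph of some $tB_t$.
\end{corollary}

Since $B_t$ contains $K_{3,t}$, we also get the following.

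\begin{corollary}\label{cor:surface}
For fixed $d$ and $s$, \TS{} is \FPT{} on graphs that become $K_{3,d}$-subgraph-free after the deletion of $s$ vertices. This includes graphs with $s$ apex vertices over a fixed surface, and graphs of feedback vertex set number at most $s$.
\end{corollary}

The algorithms of~\cite{tape} reach one apex vertex over a fixed surface. By their hardness result for the feedback vertex set number, the degree of the polynomial in Corollary~\ref{cor:surface} has to grow with $s$, unless $\XL\subseteq\FPT$.

Some apex vertices are needed in the second case of Theorem~\ref{thm:main}. Indeed, $K_{4,6}$-minor-free graphs include every $tB_t$ and are tractable by~\cite{tape}. We do not determine, for a given class in the second case, the least number of apex vertices that makes it hard. An apex-free classification therefore remains open.

\paragraph{Tapes that are paths.}
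The hardness results of~\cite{tape} go through \textsc{Tape Reconfiguration}, which is \XL-complete. For its restriction \PTR{} to paths, hardness for the \textsf{W}-hierarchy is shown in~\cite{tape} and \XL-completeness is left open. Our method settles this question.

\begin{theorem}\label{thm:path}
\PTR{} is \XL-complete.
\end{theorem}

\paragraph{Related work.}
Independently of~\cite{tape}, Dirks and Vigny~\cite{DV} proved that \TS{} is \textsf{W[2]}-hard on graphs of pathwidth $13$. The classical complexity of \TS{} is studied in~\cite{BDO}. For independent sets, the \textsf{PSPACE}-hardness on bounded bandwidth due to Wrochna~\cite{Wrochna} has recently been complemented by hardness results for small explicit treewidth~\cite{AHMS,MS}.

We reuse several known ideas. Treating vertices to be dominated as letters, and synchronizing tokens by cyclically repeating letters, come from~\cite{tape}; a similar synchronization appears in~\cite{DV}. Domination cores go back to~\cite{DK} and were applied to reconfiguration in~\cite{LMPRS,tape}. Rerouting a token through the only letter that depends on it is also used in~\cite{tape}. Classifying vertices of graphs without long paths by types is standard in the theory of treedepth~\cite{Sparsity}.

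\section{Technical overview of our results}

\subsection{Why brooms}

Think of the vertices that must be dominated as \emph{letters}. The \emph{need} of a token is the set of letters that no other token dominates. A token can slide as long as it keeps dominating its need.

A hard instance has to store $\log n$ bits in the position of each of many tokens. A token whose need is a single letter stores very little, because it can slide onto that letter and leave it in any direction. A token that needs $a$, $b$ and $c$ in a broom is stuck on the first vertex of a bristle, so it stores the choice of that bristle. If another token takes over $c$, it can advance to the second vertex, where apex vertices can take hold of it. They can then lead it along the bristle, and in this way read its choice. Our results say that this is the only way to store information in a sparse graph, and that it suffices for hardness.

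\subsection{The two sides of the dichotomy}

\begin{theorem}\label{thm:hard}
\TS{} is \XL-complete on graphs that become a subgraph of some $tB_t$ after the deletion of $18$ vertices.
\end{theorem}

\begin{lemma}\label{lem:bip}
\TS{} is \XL-complete on bipartite graphs.
\end{lemma}

\begin{theorem}\label{thm:fpt}
On graphs containing neither $K_{t,t}$ nor $tB_t$ as a subgraph, \TS{} can be solved in time $f(k,t)\cdot n^{g(t)}$, where $f$ is computable and $g(t)=t^{O(t)}$. Moreover, every positive instance has a solution with at most $f(k,t)\cdot n^{g(t)}$ slides.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:H}]
In the first case, a graph of $\C+s$ contains neither $K_{t+s,t+s}$ nor $(t+s)B_{t+s}$, so Theorem~\ref{thm:fpt} applies. In the second case, $\C$ contains $K_{t,t}$ for infinitely many $t$, or $tB_t$ for infinitely many $t$. Since $\C$ is monotone, Lemma~\ref{lem:bip} or Theorem~\ref{thm:hard} applies.

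The class defined by excluding $H$ omits some $tB_t$ exactly when $H$ occurs in some $tB_t$ under the relevant containment relation. For minors and topological minors, it always omits some biclique. For subgraphs, it omits some biclique exactly when $H$ is bipartite.
\end{proof}

\section{Hardness results roadmap}

Hardness is with respect to \emph{pl-reductions}, that is, parameterized reductions computable in space $O(h(k)+\log n)$ for a computable $h$. Membership in \XL{} is the same for all our problems. A configuration takes $f(k)\log n$ bits and moves are reversible, so the undirected connectivity algorithm of Reingold~\cite{Reingold} applies. We reduce from the following problem.

\medskip\noindent
\textsc{Register Reconfiguration} (\Reg)\\
\textbf{Input:} Disjoint sets $V_1,\dots,V_r$ of \emph{values}, two \emph{states} in $V_1\times\dots\times V_r$, and a list of \emph{rules} $(v,w)\leftrightarrow(v',w')$, each with $v,v'\in V_i$ and $w,w'\in V_j$ for some $i\ne j$.\\
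\textbf{Parameter:} The number $r$ of \emph{registers}.\\
\textbf{Output:} Yes if the rules, used in either direction, turn the first state into the second.

\begin{lemma}\label{lem:reg}
\Reg{} is \XL-hard, even when the two states differ in every register.
\end{lemma}

\begin{proof}
This is the usual passage from deterministic to symmetric computation~\cite{LP}. Consider a deterministic machine with an input of length $N$ and a binary work tape made of $f(k)$ blocks of $\lceil\log N\rceil$ cells, initially all zero. We may assume that it accepts by filling the tape with ones and then halting in one fixed configuration.

Use one register for each block, and one more for the control state and the head positions. A step of the machine involves the last register and one block, so it is a rule. The number of values and rules is polynomial in $N\cdot f(k)$, and they can be listed by a pl-reduction. Every machine configuration has at most one successor, and the accepting one has none. So the configurations connected to the accepting one, ignoring directions, are exactly those whose computation reaches it.
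\end{proof}

For Theorem~\ref{thm:hard}, each register is a broom and each value is a bristle. Only boundedly many letters are shared by the brooms, so the registers cannot all be active at once. A controller token accesses them one at a time. It first sends two \emph{key} tokens to the broom of register $j$. The first key takes over $c_j$ and the second takes over $a_j$ and $b_j$. Between these two arrivals, the token of the register has to accept responsibility for shared letters, so it is never free. The controller then leads this token out along one bristle and back along another, and tests both on the way. The full proofs are in Appendix~\ref{app:hard}.

\section{FPT results roadmap}

We start from a domination core, whose vertices serve as letters. As there is no $tB_t$, all large brooms built on letters meet a set $Z$ of fewer than $3t$ letters. The point is that $|Z|$ does not depend on $k$.

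We then choose a solution in which moving tokens need letters of $Z$ as rarely as possible. In such a solution, a token never moves with the need for a letter $z\in Z$ while some other token could take over $z$ for free. We show that a token whose exact position matters is usually able to take over a letter of $Z$. As a consequence, the number of such tokens is at all times bounded in terms of $t$ alone.

The algorithm tracks these tokens exactly. For every other token it records only a class of interchangeable positions, and postpones the choice of a position until it matters. This gives a search space of size $f(k,t)\cdot n^{g(t)}$. The full proof is in Appendix~\ref{app:fpt}.

\appendix

\section{Hardness results}\label{app:hard}

\subsection{Brooms with 18 apex vertices (Proof of Theorem~\ref{thm:hard})}

Take an instance of \Reg. Name its values $1,\dots,p$, so that $r\le p$, and let $L=p+1$. We build a graph $G$ from four parts.

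\paragraph{Letters.}
The letters form an independent set. They are the twelve vertices $x_{q,i}$ with $q\in\{1,2,3\}$ and $i\in\mathbb Z_4$, one vertex $\mu$, and three vertices $a_j,b_j,c_j$ for each register $j$. The second index of $x_{q,i}$ is read modulo $4$.

\paragraph{Tracks.}
There are three subdivided stars $T_1,T_2,T_3$. The \emph{depth} of a vertex is its distance to the center of its star. Each of $T_1$ and $T_2$ has legs $1,\dots,r$ of length $L$. The star $T_3$ has legs $1,\dots,p$ of length $L+1$, whose ends are called \emph{roots}. We add the following edges.
\begin{itemize}
\item A vertex of $T_q$ at depth $h\le L$ is adjacent to the three letters $x_{q,i}$ with $i\not\equiv h$.
\item In each star, the vertex at depth $\ell$ of leg $\ell$ is adjacent to $\mu$.
\item The end of leg $j$ of $T_1$ is adjacent to $c_j$. The end of leg $j$ of $T_2$ is adjacent to $a_j,b_j$.
\item For $v\in V_j$, the root of leg $v$ of $T_3$ is adjacent to $a_j,b_j,c_j$. The vertex at depth $L$ of this leg is adjacent to $a_j,b_j$.
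\end{itemize}

\paragraph{The controller.}
Each controller vertex carries an \emph{instruction} $(A_1,A_2,A_3)$. Here $A_q$ is a set $\{h\}$ or $\{h,h+1\}$ of depths, and $A_3$ may also be $\idle$. The vertex is adjacent to $x_{q,h}$ for all $h\in A_q$, and to all four letters $x_{3,i}$ if $A_3=\idle$. Some controller vertices are \emph{tests}. All the others are adjacent to $\mu$.

A \emph{sweep} of $A_q$ from $0$ to $L$ is a path along which $A_q$ takes the values
\[
\{0\},\ \{0,1\},\ \{1\},\ \{1,2\},\ \dots,\ \{L\}
\]
while the other two coordinates are constant. A sweep from $L$ to $0$ is the reverse. The sweep \emph{tests} $\ell$ if its only test is the vertex with $A_q=\{\ell\}$.

For $v,v'\in V_j$, the \emph{program} $(j,v,v')$ is a path that starts at a vertex with instruction $(\{0\},\{0\},\idle)$. It consists of the following pieces, each starting at the last vertex of the previous one:
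\begin{enumerate}
\item a sweep of $A_1$ from $0$ to $L$ testing $j$;
\item an edge to a vertex with instruction $(\{L\},\{0\},\{L\})$;
\item a sweep of $A_2$ from $0$ to $L$ testing $j$;
\item a sweep of $A_3$ from $L$ to $0$ testing $v$;
\item a sweep of $A_3$ from $0$ to $L$ testing $v'$;
\item a sweep of $A_2$ from $L$ to $0$ testing $j$;
\item an edge to a vertex with instruction $(\{L\},\{0\},\idle)$;
\item a sweep of $A_1$ from $L$ to $0$ testing $j$.
\end{enumerate}
Both ends of a program have instruction $(\{0\},\{0\},\idle)$. We call them \emph{rest vertices}.

For each rule $(v,w)\leftrightarrow(v',w')$ on registers $i$ and $j$, concatenate the programs $(i,v,v')$ and $(j,w,w')$, identifying the end of the first with the start of the second. Then identify the two ends of all these paths into a single rest vertex $o$.

\paragraph{The dominator.}
Finally, a vertex $y$ is adjacent to all track and controller vertices, and to two new leaves. A configuration that occupies $y$ is dominating if and only if it dominates all letters.

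A state $(v_1,\dots,v_r)$ is \emph{encoded} by tokens on $y$, on $o$, on the centers of $T_1$ and $T_2$, and on the roots of the legs $v_1,\dots,v_r$. This is a dominating set of size $k=r+4$. Let $D$ and $D'$ encode the two given states. Every vertex of $G$ is described by a constant number of indices, so the construction can be carried out in logarithmic space.

\begin{claim}
Deleting $18$ vertices turns $G$ into a subgraph of $tB_t$ for some $t$.
\end{claim}

\begin{proof}
Delete the twelve letters $x_{q,i}$, the letter $\mu$, the three centers, $o$ and $y$. For each $j$, consider $a_j,b_j,c_j$, leg $j$ of $T_1$ and of $T_2$, and the legs $v\in V_j$ of $T_3$. With the legs read from their deep ends, they form a subgraph of a broom. All other components are paths.
\end{proof}

\begin{claim}
If the instance of \Reg{} is positive, then so is $(G,D,D')$.
\end{claim}

\begin{proof}
Programs are symmetric under reversal. So it suffices to move the controller token through a program $(j,v,v')$ when register $j$ has value $v$, and to end with value $v'$.

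In a sweep of $A_q$, a token of $T_q$ follows along the tested leg. It makes one slide each time the controller token is on a vertex with $|A_q|=2$. The letters $x_{q,i}$ stay dominated, and at the test this token dominates $\mu$.

After piece~1, the token of $T_1$ dominates $c_j$. So the token on the root of leg $v$ can slide to depth $L$, which allows piece~2. After piece~3, the token of $T_2$ dominates $a_j$ and $b_j$. This allows pieces~4 and~5, which bring the token from leg $v$ to depth $L$ of leg $v'$. There it dominates $a_j$ and $b_j$ during pieces~6 and~7. It then slides to the root, which allows piece~8.
\end{proof}

For the converse, we show that tokens can only move as intended.

\begin{claim}\label{cl:inv}
Every configuration reachable from $D$ has one token on $y$, one on the controller, one on each of $T_1$ and $T_2$, and $r$ on $T_3$. Suppose that the controller token is in a program $(j,v,v')$, on a vertex with instruction $(A_1,A_2,A_3)$. Then:
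\begin{enumerate}
\item[(a)] For $q\in\{1,2\}$, the token of $T_q$ has its depth in $A_q$. It is on leg $j$ whenever the controller token is on or between the two tests of $A_q$.
\item[(b)] For each $i\ne j$, there is a token on the root of a leg in $V_i$.
\item[(c)] The remaining token of $T_3$, called the \emph{reader}, has its depth in $A_3$, or in $\{L,L+1\}$ if $A_3=\idle$. It is on a leg in $V_j$, unless the controller token is strictly between the two tests of $A_3$.
\end{enumerate}
\end{claim}

\begin{proof}
The statement holds for $D$. Suppose that it holds before a slide.

The token on $y$ cannot move, because of the two leaves. By (a) and (c), a token of $T_1$ or $T_2$ at depth $L$, or the reader at depth at least $L$, is on a leg of register $j$. So for $i\ne j$, the token in (b) alone dominates $a_i,b_i,c_i$. No neighbor of its root dominates all three, so it cannot move.

Each of the other four tokens is the only one to dominate at least two letters:
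\begin{itemize}
\item For the token of $T_1$ or $T_2$, and for the reader when $A_3\ne\idle$, these are the letters $x_{q,i}$ of its track that the controller token does not dominate.
\item For the reader when $A_3=\idle$, they are $a_j$ and $b_j$, since $A_2=\{0\}$ in this case.
\item For the controller token, they are $x_{1,h}$ and $x_{2,h'}$, where $h$ and $h'$ are the depths of the tokens of $T_1$ and $T_2$.
\end{itemize}
A letter dominates no other letter, and $y$ dominates no letter. Hence these tokens stay on their tracks or on the controller.

Suppose that a track token slides. If $A_q$ is a set of depths and the token moves to a depth $h\notin A_q$, then $x_{q,h}$ is left undominated. This includes $h=L+1$, as a root dominates no letter $x_{3,i}$. If $A_3=\idle$, the reader cannot move to depth $L-1$, because of $a_j$ and $b_j$. So the conditions on depths are preserved. A token changes legs only by passing through depth $0$. This depth is not allowed where (a) or (c) restricts the leg.

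Suppose now that the controller token slides within the program. Enlarging a set $A_q$, or changing $A_3$ from $\{L\}$ to $\idle$, preserves the conditions on depths. The slide cannot remove from $A_q$ the current depth $h$ of the token of $T_q$, since $x_{q,h}$ would be undominated. It cannot change $A_3$ from $\idle$ to $\{L\}$ while the reader is on a root, since three letters $x_{3,i}$ would be undominated.

If the controller token enters the test of $\ell$ in a sweep of $A_q$, then a track token must dominate $\mu$. The token being swept has depth $\ell$. All other track tokens have depth $0$, $L$ or $L+1$, and do not dominate $\mu$. So the token being swept is on leg $\ell$. This establishes the conditions on legs whenever the controller token enters a range where they are required.

Finally, when the controller token is on a rest vertex, only the reader can dominate $c_j$, so the reader is on a root. The statement then holds for every program containing this rest vertex.
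\end{proof}

Thus, whenever the controller token is on a rest vertex, the tokens of $T_3$ define a state. Between two consecutive visits to rest vertices, the controller token stays in one program $(j,v,v')$. The reader can change legs only while the controller token is strictly between the two tests of $A_3$. It is on leg $v$ at the first test and on leg $v'$ at the second.

So if the controller token returns to the end of the program where it entered, the state is unchanged. If it crosses the program, register $j$ changes from $v$ to $v'$, or from $v'$ to $v$, according to the direction. Between two consecutive visits to $o$, the state is therefore unchanged or is changed by one rule. Hence a solution of $(G,D,D')$ gives a solution of \Reg. Together with Lemma~\ref{lem:reg}, this proves Theorem~\ref{thm:hard}.\qed

\begin{remark}
Tokens never meet in this construction. So Theorem~\ref{thm:hard} also holds if sharing a vertex is forbidden, as in~\cite{BGS}.
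\end{remark}

\subsection{Bipartite graphs (Proof of Lemma~\ref{lem:bip})}

We reduce from \TJ{} on sets of size $k$, which is \XL-complete~\cite{BGS}. Let $(G,D,D')$ be an instance and let $V=V(G)$. We build a graph $G'$ in which $V$ is an independent set. For each $v\in V$, add $k+3$ vertices with neighborhood $N_G[v]$. Add a vertex $y$ adjacent to all of $V$ and to $k+3$ leaves, one of which is $y'$. The graph $G'$ is bipartite. The source and target are $D\cup\{y,y'\}$ and $D'\cup\{y,y'\}$.

With $k+2$ tokens, a configuration dominates $G'$ exactly when $y$ is occupied and the occupied vertices of $V$ dominate $G$. First slide the token on $y'$ to $y$. A jump from $u$ to $v$ is then simulated by sliding the spare token from $y$ to $v$, and the token on $u$ to $y$. At the end, the spare token returns to $y'$.

Conversely, a solution in $G'$ gives a sequence of dominating sets of $G$ of size at most $k+1$, in which each step adds or removes at most one vertex. Discard the sets of size $k+1$. Two consecutive remaining sets are nested, or both have size $k$ and differ by one jump. All supersets of size $k$ of a dominating set are connected by jumps. Hence $(G,D,D')$ is positive.\qed

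\subsection{Path tapes (Proof of Theorem~\ref{thm:path})}

We recall the problem from~\cite{tape}. An instance of \PTR{} consists of an alphabet $\Sigma$ and a collection of paths, called tapes, whose cells contain subsets of $\Sigma$. Each tape has one head. The heads move one at a time to adjacent cells, and the cells under them must always cover $\Sigma$. The question is whether all heads can be brought from the first to the last cell of their tapes. The parameter is $|\Sigma|$ plus the number of tapes.

Take an instance of \Reg{} as in Lemma~\ref{lem:reg}, with at least one rule. Number the values of register $j$ by $0,\dots,n_j$, where $0$ is its source value and $n_j$ its target value. The alphabet consists of two letters $e,\rho$ and, for each $j$, the letters $\lambda_j$, $z_j$ and $x_{j,i}$ with $i\in\mathbb Z_3$. There are $r+2$ tapes.

\begin{itemize}
\item \emph{Register tape $j$} has cells $0,\dots,3n_j$, and cell $3v$ represents value $v$. Cell $h$ contains the two letters $x_{j,i}$ with $i\not\equiv h \pmod 3$. It contains $\lambda_j$ if $3$ divides $h$, and $z_j$ if $h=0$.

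\item The \emph{program tape} has one segment for each rule, and consecutive segments are separated by an empty cell. A cell of a segment carries sets $A_1,\dots,A_r$, each of the form $\{h\}$ or $\{h,h+1\}$. It contains $\rho$ and all $x_{j,h}$ with $h\in A_j$. It also contains every $z_j$, except that a \emph{test for $j$} omits $z_j$.

The segment of a rule $(v,w)\leftrightarrow(v',w')$ on registers $i,j$ starts with $A_i=\{3v\}$, $A_j=\{3w\}$ and all other sets equal to $\{0\}$. It sweeps $A_i$ down to $\{0\}$, where it has a test for $i$, and up to $\{3v'\}$. It then does the same for $A_j$, ending at $\{3w'\}$. At each end we add an \emph{end cell}, which has the same sets as its neighbor in the segment, is not a test, and also contains $e$.

\item The \emph{mode tape} has five cells. With $\Lambda=\{\lambda_1,\dots,\lambda_r\}$, their contents are
\[
\Sigma\setminus\Lambda,\qquad \emptyset,\qquad \Lambda\cup\{e\},\qquad \emptyset,\qquad \Sigma\setminus\Lambda .
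\]
\end{itemize}

When the mode head is on an outer cell, the letters $\lambda_j$ keep the register heads fixed on multiples of $3$, and the program head moves freely. When the mode head is on an empty cell, the register heads are on multiples of $3$, the program head is on an end cell, and none of these heads can move.

Now consider a stay of the mode head on the middle cell. The letter $\rho$ confines the program head to one segment. For each $j$, there is initially a multiple $\delta_j$ of $3$ such that the position of head $j$ lies in $\delta_j+A_j$. A move that violates this condition uncovers a letter $x_{j,i}$, so the condition holds throughout the stay. A test for $j$ can be visited only if head $j$ is at cell $0$, that is, only if $\delta_j=0$.

The stay begins and ends with the program head on an end cell. If it is the same end cell, the state is unchanged. Otherwise both tests were visited, so the rule of the segment was applicable and has been applied. Hence a solution for the tapes gives a solution of \Reg.

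Conversely, to apply a rule, move the program head to the appropriate end of its segment and move the mode head to the middle. Cross the segment, with the register heads following the sweeps. Then move the mode head to its last cell. After the final rule, move the program head to its last cell. The construction is computable in logarithmic space and has parameter $O(r)$.\qed

\section{The \FPT{} algorithm (Proof of Theorem~\ref{thm:fpt})}\label{app:fpt}

Let $(G,D,D')$ be an instance in which $G$ contains neither $K_{t,t}$ nor $tB_t$. Tokens stay in their connected components, so we assume that $G$ is connected.

A \emph{$k$-domination core} is a set $X$ such that every set of at most $k$ vertices that dominates $X$ dominates $G$. We use the following result.

\begin{lemma}[\cite{Eiben}]
For fixed $t$, if $G$ has no $K_{t,t}$ subgraph and has a dominating set of size at most $k$, then a $k$-domination core of size at most $(2t+1)k^{t+1}$ can be computed in polynomial time.
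\end{lemma}

Let $X$ be the union of such a core with $D\cup D'$, and call its vertices \emph{letters}. A configuration is dominating exactly when it dominates $X$. The \emph{need} of a token is the set of letters that no other token dominates. A slide is legal exactly when its destination dominates the need.

An \emph{$N$-path} is a path all of whose vertices dominate the set $N$. A token with need $N$ can move along any $N$-path. In particular, a token with empty need can go to any vertex. We call such a move a \emph{jump}.

\subsection{Removing the brooms}

\begin{lemma}\label{lem:ZW}
In time $|X|^3n^{O(t)}$ we can compute sets $Z\subseteq X\subseteq W$, with $|Z|<3t$ and $|W|\le|X|+|X|^3t^4$, that have the following property. There is no path on $t$ vertices in $G-W$ whose first vertex has three neighbors in $X\setminus Z$, two of which are also adjacent to its second vertex.
\end{lemma}

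\begin{proof}
For an ordered triple $(a,b,c)$ of distinct letters, a \emph{bristle} is a path on $t$ vertices in $G-X$ whose first vertex is adjacent to $a,b,c$ and whose second vertex is adjacent to $a,b$. For each triple, greedily collect disjoint bristles until there are $t^3$ of them or no more can be added. Call the triple \emph{heavy} in the first case.

Suppose that there are $t$ pairwise disjoint heavy triples. Choose $t$ bristles for each of them, one bristle at a time. Before each choice, fewer than $t^3$ vertices have been used, so the collection of the current triple has a member that avoids them all. This yields a subgraph $tB_t$, a contradiction.

Let $Z$ be the union of a maximal family of pairwise disjoint heavy triples, so $|Z|<3t$. No triple in $X\setminus Z$ is heavy. Let $W$ consist of $X$ and the vertices of all bristles collected for these triples. These collections are maximal, so every bristle of such a triple meets $W$.
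\end{proof}

From now on, let $P=X\setminus Z$ and $R=G-W$.

\subsection{Chambers and pockets}

A vertex of $R$ is \emph{rich} if it has at least three neighbors in $P$. An edge of $R$ is \emph{firm} if its ends have at least two common neighbors in $P$. The \emph{chambers} are the connected components, possibly single vertices, of the spanning subgraph of $R$ formed by the firm edges.

For a rich vertex $u$, the \emph{pocket} $\Pi(u)$ consists of $u$ and of all components of $R-u$ that contain a vertex joined to $u$ by a firm edge. A pocket is connected. A component of $R$ is \emph{deep} if it contains a path on $4t$ vertices.

\begin{lemma}\label{lem:pocket}
Let $u$ be a rich vertex.
\begin{enumerate}
\item[(i)] No component of $R-u$ inside $\Pi(u)$ has a path on $2t$ vertices. Hence $\Pi(u)$ has no path on $4t$ vertices.
\item[(ii)] The chamber of $u$ lies in $\Pi(u)$. Every other chamber lies in $\Pi(u)$ or is disjoint from it.
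\item[(iii)] Let $u'\ne u$ be rich, with $u$ and $u'$ in the same deep component. If $u'\in\Pi(u)$, then $\Pi(u')\subseteq\Pi(u)\setminus\{u\}$. If neither vertex is in the pocket of the other, then the two pockets are disjoint.
\end{enumerate}
In particular, a chamber of a deep component has at most one rich vertex.
\end{lemma}

\begin{proof}
(i) Let $C$ be such a component, and let $uv$ be a firm edge with $v\in C$. Suppose that $C$ has a path on $2t$ vertices. Walk inside $C$ from $v$ until this path is first met, and continue along its longer side. This gives a path on at least $t$ vertices that starts with $u,v$, contrary to Lemma~\ref{lem:ZW}.

(ii) A path of firm edges that starts at $u$ continues inside a component of $R-u$ that belongs to $\Pi(u)$. A chamber that avoids $u$ lies in a single component of $R-u$.

(iii) Let $K$ be the deep component. Suppose that $u'$ lies in a component $C$ of $K-u$ inside $\Pi(u)$. Let $C'$ be the component of $K-u'$ that contains $u$. Every component of $K-u$ other than $C$ lies in $C'$. If $C'\subseteq\Pi(u')$, then by (i) no component of $K-u$ has a path on $2t$ vertices, so $K$ is not deep. Hence $u\notin\Pi(u')$. Since $\Pi(u')$ is connected and contains $u'$, it lies in $C$.

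Now suppose that neither vertex is in the pocket of the other, and that $v\in\Pi(u)\cap\Pi(u')$. Then $\Pi(u)$ is connected, avoids $u'$ and contains $v$. So it lies in the component of $R-u'$ that contains $v$, and this component is part of $\Pi(u')$. Thus $u\in\Pi(u')$, a contradiction.

The last statement follows from (ii) and (iii).
\end{proof}

For a chamber $Q$ of a deep component, we define a \emph{region} $\widehat Q$, a set of \emph{doors} and a \emph{height}.
\begin{itemize}
\item If $Q$ has no rich vertex, then $\widehat Q=Q$, every vertex of $Q$ is a door, and the height is $0$.
\item If $Q$ has a rich vertex $u$, then $\widehat Q=\Pi(u)$ and $u$ is the only door. The height is the largest number of vertices of a path in $\Pi(u)$ that starts at $u$. It lies between $1$ and $2t$.
\end{itemize}

\begin{lemma}\label{lem:door}
Let $Q$ be a chamber of a deep component.
\begin{enumerate}
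\item[(i)] Every $v\in Q$ is joined to every door of $Q$ by an $(N(v)\cap P)$-path inside $Q$.
\item[(ii)] An edge of $R$ that enters $\widehat Q$ from outside is not firm and ends at a door of $Q$.
\item[(iii)] If another chamber $Q'$ meets $\widehat Q$, then $Q$ has a rich vertex, this vertex is not in $\widehat{Q'}$, and $Q'$ has smaller height than $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Take a path of firm edges from $v$ to the door. Only its last vertex can be rich. A non-rich end of a firm edge has exactly two neighbors in $P$, and both are adjacent to the other end. So every vertex of the path dominates $N(v)\cap P$.

(ii) If $Q$ has no rich vertex, this holds because $Q$ is a chamber. Otherwise, $\widehat Q\setminus\{u\}$ is a union of components of $R-u$, so the edge ends at $u$. It is not firm, by the definition of $\Pi(u)$.

(iii) Chambers are disjoint, so $\widehat Q\neq Q$ and $Q$ has a rich vertex $u$. By Lemma~\ref{lem:pocket}, $\widehat{Q'}\subseteq\Pi(u)\setminus\{u\}$. If $Q'$ has no rich vertex, its height is $0$. If it has a rich vertex $u'$, take a path from $u$ to $u'$ in $\Pi(u)$. It meets $\Pi(u')$ only in $u'$, so it can be extended by any path of $\Pi(u')$ that starts at $u'$.
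\end{proof}

\subsection{Few tokens need an exact position}

Suppose that the instance is positive. A \emph{run} is a sequence of legal slides and jumps that leads from $D$ to $D'$. A slide along an edge of $R$, by a token with need $N$, has \emph{cost} $|N\cap Z|$. All other steps have cost $0$. A slide of positive cost is \emph{costly}.

Choose a run of minimum total cost, and modify its steps from $v$ to $v'$ with $v,v'\in R$ as follows. If the need is empty, replace the step by two jumps through some letter. If the need is a single letter $x$, replace it by the two slides $vx$ and $xv'$. The cost does not increase. We fix the resulting run, which satisfies:
\begin{quote}
$(\ast)$ Every step with both ends in $R$ is a slide. If it is not costly, then its need lies in $P$ and its edge is firm.
\end{quote}

\begin{lemma}\label{lem:exchange}
Consider a costly slide of the run, and let $z\in Z$ belong to its need. Just before this slide, at most $|Z|$ other tokens lie in chambers of deep components that have a door adjacent to $z$.
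\end{lemma}

\begin{proof}
Let token $i$ make the slide, with need $N$. Assign each letter of $X\setminus N$ to a token other than $i$ that dominates it. At most $|Z|$ tokens receive a letter of $Z$. So if the statement fails, some token $j\ne i$ receives a set $N_j\subseteq P$ and lies in a chamber with a door adjacent to $z$.

By Lemma~\ref{lem:door}(i), token $j$ can reach that door along an $N_j$-path. Insert these slides just before the slide of $i$, and insert their reverse just after it. Token $i$ dominates $N$ at both ends of its slide, and every other token keeps dominating its assigned letters. So the inserted slides are legal, their needs lie in $N_j$, and their cost is $0$. The slide of $i$ stays legal, and its need now lies in $N\setminus\{z\}$. All other steps are unchanged. We get a cheaper run, a contradiction.
\end{proof}

At a given moment of the run, consider a token in a chamber $Q$ of a deep component. It is \emph{anchored} if it has earlier made a costly slide that ended at a door of $Q$, and has stayed in $\widehat Q$ since. By $(\ast)$ and Lemma~\ref{lem:door}(ii), applied to the last time the token entered $\widehat Q$, we have:
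\begin{quote}
$(\ast\ast)$ A token that has come to $Q$ from a vertex of $R$ outside $\widehat Q$, without leaving $R$, is anchored.
\end{quote}

\begin{lemma}\label{lem:anchored}
At every moment, at most $m=(3t)^{2t+2}$ tokens are anchored.
\end{lemma}

\begin{proof}
Let $\alpha_h$ be the maximum, over all moments, of the number of anchored tokens in chambers of height at most $h$. Let $\alpha_{-1}=0$. We show that
\[
\alpha_h\le|Z|\,(1+|Z|+\alpha_{h-1})\qquad\text{for } h\ge0 .
\]
Fix a moment. For each token $j$ that is anchored in a chamber $Q_j$ of height at most $h$, fix a costly slide that witnesses this, and a letter of $Z$ in the need of that slide. Group the tokens by this letter.

Consider the group of a letter $z$. Let $i$ be the member whose slide is the latest, and look at the moment just before that slide. Every other member $j$ has already made its own slide, so it lies in $\widehat{Q_j}$. Moreover, $Q_j$ has a door adjacent to $z$. By Lemma~\ref{lem:exchange}, at most $|Z|$ of these tokens lie in their chamber $Q_j$.

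Each remaining member $j$ lies in another chamber $Q'$ that meets $\widehat{Q_j}$. By Lemma~\ref{lem:door}(iii), $Q'$ has height at most $h-1$, and the only door of $Q_j$ is outside $\widehat{Q'}$. Token $j$ has come from that door without leaving $R$, so it is anchored by $(\ast\ast)$. There are at most $\alpha_{h-1}$ such tokens. This proves the recurrence.

By induction, $\alpha_h\le(|Z|+1)^{h+2}-(|Z|+1)$. The lemma follows, since heights are at most $2t$ and $|Z|+1\le3t$.
\end{proof}

\subsection{Classes of interchangeable positions}

We divide $R$ into \emph{rooms} of two kinds.
\begin{itemize}
\item The \emph{small rooms} are the components of $R$ that are not deep, and the inclusion-wise maximal pockets of the deep components.
\item The \emph{halls} are the chambers of deep components that lie in no pocket.
\end{itemize}
By Lemma~\ref{lem:pocket}, the rooms partition $V(R)$, and each chamber lies in one room. In a deep component, this room also contains the region of the chamber. A small room is connected and has no path on $4t$ vertices. A hall has no rich vertex, so all its vertices have the same neighbors in $P$.

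The \emph{label} of $v\in R$ is $N(v)\cap W$.

\begin{lemma}\label{lem:classes}
We can compute a partition of $V(R)$ into \emph{classes}, whose number is bounded by a computable function of $|W|$ and $t$, with the following properties. Vertices in the same class have the same label. Moreover, let $v$ and $v'$ be in the same class, and let $u$ be in the room of $v$.
\begin{enumerate}
\item[(i)] If the room is small and $uv$ is an edge, then $v'$ has a neighbor in the class of $u$.
\item[(ii)] If the room is a hall, then $v'$ is joined to a vertex in the class of $u$ by an $(N(v)\cap P)$-path.
\end{enumerate}
\end{lemma}

\begin{proof}
Vertices of halls and vertices of small rooms go to different classes.

The class of a vertex in a hall is given by its label together with the set of all labels in its hall. In (ii), the hall of $v'$ therefore contains a vertex with the label of $u$. This vertex is in the class of $u$, and any path to it inside the hall has the required property.

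In each small room, fix a depth-first search tree. It has depth less than $4t$, and every edge of the room joins a vertex to one of its ancestors. Define the \emph{type} of a vertex from the leaves up. It consists of its label, the set of depths of the ancestors adjacent to it, and the set of types of its children. The class of a vertex is given by the sequence of types on the tree path from the root to it. The number of possible sequences depends only on $|W|$ and $t$.

In (i), suppose first that $u$ is an ancestor of $v$. Then the ancestor of $v'$ at the same depth is adjacent to $v'$ and is in the class of $u$. Suppose now that $u$ is a descendant of $v$. Descend from $v'$ through the same sequence of types as from $v$ to $u$. The vertex reached is in the class of $u$, and its type says that it is adjacent to $v'$.
\end{proof}

\subsection{The search}

A \emph{summary} is a tuple $(S_1,\dots,S_k)$ in which each $S_i$ is either a class or an \emph{exact entry} $\{v\}$. We allow at most $m$ exact entries with $v\in R$. There are at most $f'(k,t)\cdot n^m$ summaries, for a computable function $f'$.

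All vertices of an entry dominate the same letters. So a summary determines the need $N_i$ of each token $i$. We draw an arc from one summary to another if the second is obtained by replacing one entry $S_i$ by an entry $S_i'$ such that
\begin{quote}
\emph{every} vertex of $S_i'$ is joined to \emph{some} vertex of $S_i$ by an $N_i$-path.
\end{quote}
This condition can be tested in polynomial time. The algorithm starts from the summary whose exact entries are the vertices of $D$. It accepts if it can reach a summary whose exact entries are the vertices of $D'$, in any order. It runs in time $f(k,t)\cdot n^{O(m)}$.

\begin{lemma}\label{lem:sound}
If $(S_1,\dots,S_k)$ is reached by a path of $\ell$ arcs, then every configuration in $S_1\times\dots\times S_k$ can be reached from $D$ by at most $\ell n$ legal slides.
\end{lemma}

\begin{proof}
We use induction on $\ell$. Suppose that the last arc replaces an entry $S$ of token $i$ by $S_i$, and take a configuration $(v_1,\dots,v_k)$ in the product. Some $u\in S$ is joined to $v_i$ by an $N_i$-path. By induction, the configuration with $u$ in place of $v_i$ is reachable. In it, token $i$ has need $N_i$, so it can follow the path.
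\end{proof}

\begin{lemma}\label{lem:complete}
If the instance is positive, then the algorithm accepts.
\end{lemma}

\begin{proof}
Consider the run fixed above. Call a step \emph{local} if it is a slide within one small room, or a slide within one hall that is not costly. A token in $R$ is \emph{local} if all its steps since it last entered $R$ have been local. All tokens start in $W$, so this is well defined. We describe each configuration of the run by a tuple that uses the class of its position for a local token, and an exact entry for every other token.

\begin{claim}
Every token of $R$ that is not local is anchored.
\end{claim}

\begin{proof}
Consider the last non-local step that the token has made within $R$. Since that step, it has stayed in a single room $Y$. This room lies in a deep component, because all slides within other components of $R$ are local. Let $Q$ be the current chamber of the token, so that $\widehat Q\subseteq Y$.

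If the step started outside $Y$, then the token is anchored by $(\ast\ast)$. Otherwise the step lies within $Y$ and is not local. Then $Y$ is a hall and the step is a costly slide. In this case $Y=Q=\widehat Q$ and every vertex of $Q$ is a door, so the token is anchored.
\end{proof}

By Lemma~\ref{lem:anchored}, all our tuples are therefore summaries. It remains to check that every step of the run gives an arc. Let a token with need $N$ move from $u$ to $v$. Its old entry contains $u$. If its new entry is exact, the arc exists. Otherwise the new entry is the class of $v$. Let $v'$ be any vertex of this class. It has the same label as $v$, so it dominates $N$. There are three cases.
\begin{itemize}
\item The token enters $R$ from $u\in W$. If it slides, then $v'$ is adjacent to $u$, by its label. If it jumps, then $N=\emptyset$, and we use that $G$ is connected.
\item The token is local and slides within a small room. By Lemma~\ref{lem:classes}(i), $v'$ has a neighbor in the class of $u$, and this neighbor dominates $N$.
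\item The token is local and slides within a hall. The slide is not costly, so $N\subseteq N(v)\cap P$. We apply Lemma~\ref{lem:classes}(ii).
\end{itemize}
In each case, $v'$ is joined to the old entry by an $N$-path. Finally, $D'\subseteq W$, so the last summary has the vertices of $D'$ as exact entries.
\end{proof}

Lemmas~\ref{lem:sound} and~\ref{lem:complete} show that the algorithm is correct. A shortest accepting path visits each summary at most once. So Lemma~\ref{lem:sound} also gives a solution with at most $f'(k,t)\cdot n^{m+1}$ slides. As $m=t^{O(t)}$, this completes the proof of Theorem~\ref{thm:fpt}.\qed

\end{document}
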